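\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{{\bm{\mathcal A}}}
\newcommand{\W}{\mathrm W}
\newcommand{\Ro}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ltd}{L^2(\R^d)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Benedicks's principle on sets of infinite measure]{Benedicks's uncertainty principle for metaplectic time-frequency representations on sets of infinite measure}
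\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Shafkulovska proved that a non-zero metaplectic Wigner distribution cannot be supported on a set of finite measure, unless a certain block of a matrix vanishes. We show that the rank $k$ of this block determines how large the support must be. Even after the removal of any set of finite measure, the support meets at least $cR^k$ unit cubes in some balls of arbitrarily large radius $R$, where $c>0$ does not depend on the functions. The exponent $k$ is optimal for every symplectic matrix. We also show that the Lebesgue measure of the support in balls around the origin can grow arbitrarily slowly.

\noindent\textbf{Keywords.} Uncertainty principle, metaplectic Wigner distribution, short-time Fourier transform, annihilating set, Beurling density
\end{abstract}

\maketitle

\section{Introduction}

A function and its Fourier transform $\hat f(\omega)=\int f(x)e^{-2\pi i x\cdot\omega}\,dx$ cannot both live on small sets. In the theorem of Benedicks \cite{Be} and Amrein and Berthier \cite{AB}, small means of finite measure. There is a phase-space version for the short-time Fourier transform
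\[
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\,dt,\qquad f,g\in\ltd ,
\]
which is due to Jaming, Janssen, and Wilczok \cite{Jam,Jan,Wi}:
\begin{center}
\emph{If $f$ and $g$ are non-zero, then the set $\{V_gf\ne0\}$ has infinite measure.}
\end{center}

The short-time Fourier transform belongs to the family of metaplectic Wigner distributions of Cordero and Rodino \cite{CR}. These are defined by
\[
\W_\bA(f,g)=\mu(\bA)(f\otimes\bar g),\qquad \bA\in\Sp(4d,\R),
\]
where $\mu(\bA)$ is the metaplectic operator of $\bA$. Write $\bA$ in a pre-Iwasawa decomposition
\begin{equation}\label{eq:iwa}
\bA=\begin{pmatrix}I&0\\H&I\end{pmatrix}\begin{pmatrix}L&0\\0&L^{-t}\end{pmatrix}\Ro_U,\qquad
\Ro_U=\begin{pmatrix}\operatorname{Re}U&\operatorname{Im}U\\-\operatorname{Im}U&\operatorname{Re}U\end{pmatrix},
\end{equation}
with $H$ symmetric, $L$ invertible and $U\in \mathrm U(2d,\C)$. Let $k(\bA)\in\{0,\dots,d\}$ be the rank of the upper right $d\times d$ block of $U^tU$. We say that a function is \emph{supported on} a set if it vanishes almost everywhere outside that set. The main theorem of Gr\"ochenig and Shafkulovska \cite[Thm.~5.4]{GS1} is a dichotomy. If $k(\bA)\geq1$, then no non-zero $\W_\bA(f,g)$ is supported on a set of finite measure. If $k(\bA)=0$, then some non-zero $\W_\bA(f,g)$ has compact support.

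Later work added uncertainty principles of Hardy and Beurling type \cite{GS2} and of Lieb type \cite{GNS}. In \cite{GNS} the number $k(\bA)$ is named the \emph{uncertainty rank}. For the short-time Fourier transform, Fern\'andez and Galbis \cite{FG} went beyond finite measure and treated sets $\Sigma$ that are \emph{thin at infinity}, i.e., $|\Sigma\cap B(z,1)|\to0$ as $|z|\to\infty$. The possible holes in the support of an ambiguity function are studied in \cite{DJLT}. We ask how large the support really has to be.

\medskip
\textbf{Examples.} (i) If $f$ and $g$ have compact support, then $V_gf$ is supported on a tube around $\{0\}\times\R^d$. In a ball of radius $R$ this tube has volume $O(R^d)$.

(ii) If the short-time Fourier transform is taken in only $k$ of the variables, then the same functions give a tube of volume $O(R^k)$.

(iii) An infinite union of disjoint balls of a fixed radius is not thin at infinity. The support theorems just quoted do not apply to it, however far apart the balls are.

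\medskip
We show that the tubes have the smallest possible order of growth. For $E\subseteq\R^N$ let $E_r=\{z:\dist(z,E)<r\}$, and define the $k$-dimensional upper Beurling density
\begin{equation}\label{eq:dens}
D_k(E)=\limsup_{R\to\infty}\ \sup_{z\in\R^N}\frac{|E_1\cap B(z,R)|}{R^k}.
\end{equation}
Up to constants, one obtains the same quantity by counting the unit lattice cubes that meet $E\cap B(z,R)$.

\begin{theorem}\label{thm:main}
Let $\bA\in\Sp(4d,\R)$ and $k=k(\bA)$.
\begin{enumerate}
\item[(i)] If $k\ge1$, then there is a constant $c_\bA>0$ with the following property. If $f,g\in\ltd$ and $\W_\bA(f,g)$ is supported on $E\cup\Sigma$, where
\[
D_k(E)<c_\bA\qquad\text{and}\qquad|\Sigma|<\infty,
\]
then $f\equiv0$ or $g\equiv0$.
\item[(ii)] There are non-zero $f,g\in\ltd$ such that $\W_\bA(f,g)$ is supported within a bounded distance of a $k$-dimensional subspace, and thus on a set $E$ with $D_k(E)<\infty$.
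\end{enumerate}
\end{theorem}

The theorem of \cite{GS1} consists of the case $E=\emptyset$ of (i) and the case $k=0$ of (ii). Its authors asked for the geometric meaning of their condition on $U^tU$. Theorem~\ref{thm:main} gives one answer: $k(\bA)$ is the least large-scale dimension of the support of a non-zero $\W_\bA(f,g)$. To our knowledge, part (i) is new already for the short-time Fourier transform, where $k=d$. In that case we prove an inequality, and $\Sigma$ need only be thin at infinity (Theorem~\ref{thm:stft}).

One might hope for the simpler statement that the support has measure at least $cR^k$ in $B(0,R)$. This is false, and so is every other rate of growth.

\begin{theorem}\label{thm:slow}
Let $\bA\in\Sp(4d,\R)$, and let $\kappa(R)>0$ increase to infinity. There are non-zero $f,g\in\ltd$ such that $\W_\bA(f,g)$ is supported on a set $E\cup\Sigma$ with $|\Sigma|<\infty$ and
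\[
|(E_1\cup\Sigma)\cap B(0,R)|\le\kappa(R)\qquad\text{for all large }R.
\]
\end{theorem}

In particular, the supremum over $z$ in \eqref{eq:dens} cannot be dropped. We do not know whether $E_1$ can be replaced by $E$ there, and we do not determine the best constant $c_\bA$.

The proof of Theorem~\ref{thm:main} has three parts.

(i) The main step shows that the small time-frequency shifts of any $f\neq0$ span a space which contains, for arbitrarily large $m$, at least $m^d$ orthonormal functions concentrated in one ball of radius $Cm$. This is an analytic relative of Bernstein's inequality for modules over the Weyl algebra \cite{Bern}. Polynomial multipliers first give $(m/\log m)^d$ functions. We remove the logarithm with Kaufman's method for projections \cite{Ka} and a Remez-type inequality.

(ii) The set $\Sigma$ is added by combining Beurling's weak limits \cite{Beu} with the translation argument of \cite{AB} and the compactness argument of \cite{FG}.

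(iii) A general matrix $\bA$ is handled by the reduction to a partial short-time Fourier transform from \cite{GS1}.

Section~\ref{sec:pre} collects the preliminaries. The three parts are carried out in Sections~\ref{sec:stft}, \ref{sec:exc} and~\ref{sec:gen}. Theorem~\ref{thm:slow} is proved in Section~\ref{sec:slow}, and Section~\ref{sec:ex} contains examples.

\section{Metaplectic operators and the short-time Fourier transform}\label{sec:pre}

\textbf{Notation.} We write $Q_R=[-R,R]^d$ and $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. The $L^2$-norm is $\|\cdot\|$, and $P_Y$ is the orthogonal projection onto $Y$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$.

\subsection{The uncertainty rank}
Let $U$ be as in \eqref{eq:iwa}. Choose $\tau\in\T$ such that $\operatorname{Im}(\tau U)$ is invertible \cite[Lem.~4.3]{GS1}, and put $P=\operatorname{Im}(\tau U)^{-1}\operatorname{Re}(\tau U)$. In \cite{GNS} the uncertainty rank is defined as the rank of the upper right block $P_{12}$. This agrees with our definition. Indeed, $(\tau U)^t=(\overline{\tau U})^{-1}$ gives
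\[
\tau^2U^tU=(P-iI)^{-1}(P+iI)=I+2i(P-iI)^{-1}.
\]
Moreover, $\rank M_{12}=\rank(M^{-1})_{12}$ for every invertible $M$, because both kernels have the dimension of $N\cap MN$, where $N=\{0\}\times\C^d$.

For $y\in\R^{d-k}$ let $f_y=f(\cdot,y)$, a function on $\R^k$. The following normal form comes from the proofs in \cite{GS1}. It is stated in \cite[(2.3)--(2.6)]{GNS}; we have absorbed a permutation and a sign change into $\Omega$.

\begin{proposition}\label{prop:normal}
Let $k=k(\bA)$. There are $\Omega\in\mathrm{GL}(2d,\R)$ and unitary operators $\mathcal U_1,\mathcal U_2$ on $\ltd$ such that, for all $f,g\in\ltd$,
\[
|\W_\bA(f,g)(\Omega(z,y,y'))|=|\det\Omega|^{-1/2}\,\big|V_{(\mathcal U_2g)_{y'}}(\mathcal U_1f)_y(z)\big|
\]
for almost all $(z,y,y')\in\R^{2k}\times\R^{d-k}\times\R^{d-k}$. For $k=0$ the last factor means $|\mathcal U_1f(y)\,\mathcal U_2g(y')|$.
\end{proposition}

\subsection{The short-time Fourier transform}
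The facts in this paragraph are standard \cite{Fo,Gr}. For $z=(x,\omega)$ let $\pi(z)g(t)=e^{2\pi i\omega\cdot t}g(t-x)$. Then $V_gf(z)=\langle f,\pi(z)g\rangle$, which also makes sense for $f\in\cS'$ and $g\in\cS$. We have $\|V_gf\|=\|f\|\|g\|$. For $a=(a_1,a_2)$ and $b=(b_1,b_2)$,
\begin{equation}\label{eq:cov}
V_{\pi(b)g}\pi(a)f(z)=e^{2\pi i(x\cdot b_2-a_1\cdot(\omega-a_2+b_2))}\,V_gf(z-a+b).
\end{equation}
For $U\in\mathrm U(d,\C)$, the operator $\mu(\Ro_U)\pi(z)\mu(\Ro_U)^{-1}$ is a unimodular multiple of $\pi(\Ro_Uz)$. Hence
\begin{equation}\label{eq:rot}
|V_{\mu(\Ro_U)g}\,\mu(\Ro_U)f(\Ro_Uz)|=|V_gf(z)|.
\end{equation}
The rotations $\Ro_U$ act transitively on the unit sphere of $\R^{2d}$, and $\varphi$ is an eigenfunction of every $\mu(\Ro_U)$. For fixed $g$, the functions $\mu(\Ro_U)g$ form a relatively compact subset of $\ltd$.

For $\eta\in C_c^\infty(B(0,1))$, the operator $\pi(\eta)=\int\eta(t)\pi(t)\,dt$ has a Schwartz kernel and maps $\cS'$ into $\cS$. Taking an approximate identity, we see that for every non-zero $h\in\cS'$ there is such an $\eta$ with $\pi(\eta)h\ne0$. By \eqref{eq:cov},
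\begin{equation}\label{eq:blur}
\begin{split}
|V_g(\pi(\eta)f)(z)|&\le\int|\eta(t)|\,|V_gf(z-t)|\,dt,\\
|V_{\pi(\eta)g}f(z)|&\le\int|\eta(t)|\,|V_gf(z+t)|\,dt .
\end{split}
\end{equation}

We call $h\in\ltd$ \emph{$R$-localized} if each of $|h|^2$ and $|\hat h|^2$ has integral at most $\|h\|^2/8$ outside $Q_R$.

\begin{lemma}\label{lem:trace}
Let $g$ be $R$-localized with $\|g\|=1$, and let $Y$ be a finite-dimensional space of $R$-localized functions. Then
\[
\int_{Q_{2R}\times Q_{2R}}\|P_Y\pi(z)g\|^2\,dz\ge\tfrac12\dim Y .
\]
\end{lemma}

\begin{proof}
Let $h\in Y$ with $\|h\|=1$. Since $\int|V_gh(x,\omega)|^2d\omega=\int|h(t)|^2|g(t-x)|^2dt$, the integral of $|V_gh|^2$ over $\{x\notin Q_{2R}\}$ is at most $1/4$. The same identity for $\hat h$ and $\hat g$ gives this bound over $\{\omega\notin Q_{2R}\}$. Now sum over an orthonormal basis of $Y$.
\end{proof}

\subsection{Densities}
\begin{lemma}\label{lem:dens}
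Let $E\subseteq\R^N$, $r>0$ and $\Omega\in\mathrm{GL}(N,\R)$, and let $E^y=\{z:(z,y)\in E\}$ be a section of $E$. Then $D_k(E_r)$, $D_k(\Omega E)$ and $D_k(E^y)$ are at most $C'D_k(E)$, where $C'$ does not depend on $E$ or $y$.
\end{lemma}

\begin{proof}
The set $(E_r)_1=E_{r+1}$ is covered by a fixed number of translates of $E_1$. The other two claims follow from this and from the inclusions $(\Omega E)_1\subseteq\Omega(E_{\|\Omega^{-1}\|})$ and $(E^y)_1\times B(y,1)\subseteq E_2$.
\end{proof}

\section{An uncertainty principle for the short-time Fourier transform}\label{sec:stft}

In this section we treat $V_gf$ without the exceptional set $\Sigma$. Let $\mathcal P_n$ be the space of polynomials on $\R^d$ of degree at most $n$ in each variable, and put $w(x)=\prod_j\max(1,|x_j|)$.

\subsection{A Remez-type inequality}
Inequalities of the following kind are known for sets of dimension greater than $d-1$, see for instance \cite{BB}. We prove the version that we need.

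\begin{lemma}\label{lem:remez}
Let $s>d-1$ and $A,a>0$. Let $\nu$ be a probability measure on $Q_a$ with bounded density such that
\begin{equation}\label{eq:pair}
(\nu\otimes\nu)\{|y-y'|\le r\}\le A(r/a)^s\qquad\text{for all }r>0.
\end{equation}
Then there is $A_1=A_1(d,s,A)\geq1$ such that, for all $n$, all non-zero $p\in\mathcal P_n$ and all $x\in\R^d$,
\[
|p(x)|\le A_1^n\,w(x/a)^n\exp\int\log|p|\,d\nu .
\]
\end{lemma}

\begin{proof}
By scaling we may take $a=1$. Let $v=\log|p|$, and let $v_0$ be its mean over $Q_1$. For $\zeta\in\C$ and $t\in\R$,
\[
\log|t-\zeta|\le\log^+|t|+\log(1+|\zeta|)\le\log^+|t|+C+\tfrac12\int_{-1}^1\log|t'-\zeta|\,dt'.
\]
We apply this to the linear factors of $p$ in one variable after the other, and obtain
\[
v(x)\le v_0+n\,(C+\log w(x)).
\]
It remains to compare $v_0$ with $\int v\,d\nu$.

For real $u$, the function $t\mapsto\log|t+u-\zeta|-\log|t-\zeta|$ has norm at most $C|u|^{1/2}$ in $L^2(\R)$. For real $\zeta$ this follows by scaling, and adding an imaginary part to $\zeta$ decreases the modulus of the function. Factoring $p$ along lines and moving one coordinate at a time, we get
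\[
\|v(\cdot+u)-v\|_{L^2(Q_1)}\le Cn|u|^{1/2},\qquad u\in\R^d .
\]
Let $v_j$ and $\nu_j$ be the averages of $v$ and of the density of $\nu$ over the dyadic subcubes $q$ of $Q_1$ of side $2^{1-j}$. Then, with norms in $L^2(Q_1)$,
\[
\|v-v_j\|^2\le\sum_q\frac1{|q|}\iint_{q\times q}|v(y)-v(y')|^2\,dy\,dy'\le Cn^22^{-j}.
\]
By \eqref{eq:pair} we also have $\|\nu_j\|^2=\sum_q\nu(q)^2/|q|\le A'\,2^{j(d-s)}$ with $A'=A'(d,s,A)$. Since $v_j\to v$ in $L^2(Q_1)$ and the density is bounded,
\[
\Big|\int v\,d\nu-v_0\Big|\le\sum_{j\ge0}\|v_{j+1}-v_j\|\,\|\nu_{j+1}\|\le Cn\sqrt{A'}\sum_{j\ge0}2^{-j(s-d+1)/2}.
\]
The series converges because $s>d-1$.
\end{proof}

\subsection{Spaces of localized functions}
Let $X_r(f)$ be the closed linear span of $\{\pi(t)f:|t|_\infty\le r\}$. For integers $m\geq1$ define
\[
\chi_m(x)=\prod_{j=1}^d\Big(\frac{\sin(x_j/m)}{x_j/m}\Big)^{2m},\qquad
\theta_m=\frac{1_{Q_m}*\chi_m}{\int\chi_m},\qquad \widehat{\Theta_mh}=\theta_m\hat h .
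\]
The Fourier transforms of $\chi_m$ and $\theta_m$ are supported on $Q_1$. We have $0\le\theta_m\le1$, $\int\chi_m\ge1$, and
\begin{equation}\label{eq:chi}
\chi_m(x)\le w(x/m)^{-2m}\ \text{ on }\R^d,\qquad \chi_m\ge e^{-dm}\ \text{ on }Q_m .
\end{equation}
Furthermore, for $\lambda\ge1$,
\begin{equation}\label{eq:theta}
\theta_m\le(2m)^d\lambda^{-2m}\ \text{ outside }Q_{(\lambda+1)m},\qquad 1-\theta_m\le Ce^{-cm}\ \text{ on }Q_{m/2}.
\end{equation}
The first bound follows from \eqref{eq:chi}. For the second, note that $1-\theta_m\le m^d\int_{\R^d\setminus Q_{1/2}}\chi_1^m$ on $Q_{m/2}$, and that the supremum of $\chi_1$ outside $Q_{1/2}$ is less than $1$.

\begin{lemma}\label{lem:loc}
Let $s>d-1$ and $A\ge1$. There is $\Lambda=\Lambda(d,s,A)$ with the following property. Let $m\ge2$, $1\le a\le m$ and $\|h\|\le1$. Suppose that a probability measure $\nu$ on $Q_a$ has density at most $A$ and satisfies \eqref{eq:pair} and
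\[
\int\log|\Theta_mh|\,d\nu\ge-Am .
\]
Then $X_1(h)$ contains a finite-dimensional space $Y$ of $\Lambda m$-localized functions with
\[
\dim Y\ge\Big(\frac m{1+\log(m/a)}\Big)^d .
\]
\end{lemma}

\begin{proof}
Put $u=\Theta_mh$, $n=\lfloor m/(1+\log(m/a))\rfloor$ and $Y=\{p\chi_mu:p\in\mathcal P_n\}$. The functions $\theta_m$ and $p\chi_m$ are integrable, and their Fourier transforms are continuous and supported on $Q_1$. Thus $\Theta_m$ is a superposition of translations by vectors in $Q_1$, and multiplication by $p\chi_m$ is a superposition of modulations by such vectors. Hence $Y\subseteq X_1(h)$.

Let $F=p\chi_mu$ with $p\neq0$. By Jensen's inequality and \eqref{eq:chi},
\[
\exp\int\log|p|\,d\nu\le e^{Am}\|pu\|_{L^2(\nu)}\le e^{Am}A^{1/2}e^{dm}\|F\| .
\]
Also $w(x/a)^n\le(m/a)^{dn}w(x/m)^n\le e^{dm}w(x/m)^m$. Lemma~\ref{lem:remez} and \eqref{eq:chi} therefore give
\begin{equation}\label{eq:key}
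|p(x)\chi_m(x)|\le A_2^m\,w(x/m)^{-m}\,\|F\|,\qquad x\in\R^d,
\end{equation}
with $A_2=A_2(d,s,A)\ge1$. In particular $F\ne0$, so $\dim Y=(n+1)^d$.

Let $\lambda=2^{d+1}A_2$. Since $\|u\|\le1$, \eqref{eq:key} shows that the norm of $F$ outside $Q_{\lambda m}$ is at most $(A_2/\lambda)^m\|F\|\le\|F\|/4$. Next write $u=u'+u''$ with $\widehat{u'}=\hat u\,1_{Q_{(\lambda+1)m}}$. The Fourier transform of $p\chi_mu'$ vanishes outside $Q_{(\lambda+2)m}$. By \eqref{eq:key} and \eqref{eq:theta},
\[
\|p\chi_mu''\|\le A_2^m(2m)^d\lambda^{-2m}\|F\|\le\|F\|/4 .
\]
So $F$ is $(\lambda+2)m$-localized.
\end{proof}

\subsection{The density of the support}
We use Lemma~\ref{lem:loc} twice. With $a$ fixed it applies to every function, but it loses a logarithm. The functions that it produces allow a second application with $a=m$, where nothing is lost.

\begin{theorem}\label{thm:core}
There is a constant $c_d>0$ such that, for all non-zero $f,g\in\ltd$, the set $S=\{V_gf\ne0\}$ satisfies $D_d(S)\ge c_d$.
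\end{theorem}

\begin{proof}
Let $\|f\|=\|g\|=1$ and $b=\sqrt{2d}$. The parameter $R$ below is sufficiently large in terms of $f$ and $g$.

\textbf{Step 1. A first count.} Choose $a\ge1$ and $\delta>0$ such that $|f|\ge2\delta$ on a subset of $Q_a$ of measure at least $2\delta$. By \eqref{eq:theta}, $\Theta_mf\to f$ in $L^2$. So for large $m$ the set $\{x\in Q_a:|\Theta_mf(x)|\ge\delta\}$ has measure at least $\delta$. Normalized Lebesgue measure on this set satisfies the assumptions of Lemma~\ref{lem:loc} with $s=d$ and with $A$ independent of $m$. We take $m$ to be the integer part of a small multiple of $R$ and apply Lemma~\ref{lem:trace}. For $K(z)=\|P_{X_1(f)}\pi(z)\varphi\|$ this gives
\begin{equation}\label{eq:first}
\int_{B(0,R)}K(z)^2\,dz\ge c_f\,(R/\log R)^d
\end{equation}
with some $c_f>0$. Since $K\le1$, the set $G=\{z\in B(0,R):K(z)\ge R^{-d}\}$ has measure at least $c_f(R/\log R)^d-C\ge R^{d-1/4}$.

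\textbf{Step 2. Choice of a ball and a rotation.} The continuous function
\[
(z,r)\mapsto r^{-(d-1/2)}\,|G\cap B(z,r)|
\]
tends to $0$ uniformly in $z$ as $r\to0$ or $r\to\infty$, and it vanishes for $|z|>R+r$. Let $(z_0,\rho)$ be a point where it is maximal. The maximum is at least $R^{1/4}$ and at most $C\rho^{d+1/2}$. From now on let $m=\lceil4\rho\rceil$. Then
\begin{equation}\label{eq:Rm}
R\le Cm^{4d+2},
\end{equation}
so $m\to\infty$ as $R\to\infty$. By maximality, normalized Lebesgue measure $\sigma$ on $G\cap B(z_0,\rho)$ satisfies $\sigma(B(z,r))\le(r/\rho)^{d-1/2}$ for all $z$ and $r$. With $\alpha=d-3/4$, summation over dyadic shells yields
\[
\iint|z-z'|^{-\alpha}\,d\sigma(z)\,d\sigma(z')\le Cm^{-\alpha}.
\]
Let $\Pi(x,\omega)=x$. As $\alpha<d$, the function $|\Pi z|^{-\alpha}$ is integrable on the unit sphere. Hence the mean of $|\Pi\Ro_Uz|^{-\alpha}$ over $U\in\mathrm U(d,\C)$ equals $C|z|^{-\alpha}$. We can therefore choose $U$ so that the image $\sigma'$ of $\sigma$ under $z\mapsto\Ro_U(z-z_0)$ satisfies
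\begin{equation}\label{eq:energy}
\iint|\Pi z-\Pi z'|^{-\alpha}\,d\sigma'(z)\,d\sigma'(z')\le Cm^{-\alpha}.
\end{equation}
Let $G'\subseteq B(0,m/4)$ be the image of $G\cap B(z_0,\rho)$, and put $f'=\mu(\Ro_U)\pi(-z_0)f$. The operator $\mu(\Ro_U)\pi(-z_0)$ maps $X_1(f)$ into $X_b(f')$. By \eqref{eq:cov} and \eqref{eq:rot}, for each $z\in G'$ there is a unit vector $h\in X_b(f')$ with
\begin{equation}\label{eq:peak}
|\langle h,\pi(z)\varphi\rangle|\ge R^{-d}.
\end{equation}

\textbf{Step 3. A measure on $Q_m$.} Let $\mathcal B$ be the unit ball of $X_{b+1}(f')$, and put $\eps=R^{-d}/(4\|\varphi\|_1)$. By \eqref{eq:Rm}, $\eps\ge m^{-C}$. Call a cube $j+[0,1]^d$, $j\in\Z^d$, \emph{good} if for each of its points $y$ there is $h\in\mathcal B$ with $|\Theta_mh(y)|\ge\eps$.

Let $z=(x,\omega)\in G'$ and take $h$ from \eqref{eq:peak}. Since $|\omega|\le m/4$, \eqref{eq:theta} implies $\|(I-\Theta_m)\pi(z)\varphi\|\le Ce^{-cm}$. Thus $|\langle\Theta_mh,\pi(z)\varphi\rangle|\ge R^{-d}/2$. The region $|y-x|>\log m$ contributes at most $\|\varphi\|_{L^2(|y|>\log m)}\le R^{-d}/4$ to this inner product, again by \eqref{eq:Rm}. Consequently $|\Theta_mh(y)|\ge\eps$ for some $y$ with $|y-x|\le\log m$. A lattice cube containing $y$ is good, because $\Theta_m$ commutes with translations.

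Fix an enumeration of the lattice cubes. For $z\in G'$ let $q(z)$ be the first good cube within distance $\log m$ of $\Pi z$, and define
\[
d\nu(y)=\sum_q\sigma'\{z:q(z)=q\}\,1_q(y)\,dy .
\]
This is a probability measure on $Q_m$ with density at most $1$. If $y\in q(z)$, $y'\in q(z')$ and $|y-y'|\le r$, then $|\Pi z-\Pi z'|\le r+3\log m$. For two given cubes, the pairs with $|y-y'|\le r$ have measure at most $C\min(1,r)^d$. So \eqref{eq:energy} and Chebyshev's inequality give
\[
(\nu\otimes\nu)\{|y-y'|\le r\}\le C\min(1,r)^d\Big(\frac{r+3\log m}m\Big)^{\alpha}.
\]
Let $s=d-7/8=\alpha-1/8$. For $\log m\le r\le m$ the right side is at most $C(r/m)^s$. The same is true for $r\le\log m$, since $\min(1,r)^d\le r^s$ and $(\log m)^\alpha\le Cm^{1/8}$. For $r\geq m$ the left side is at most $1\le(r/m)^s$. Thus \eqref{eq:pair} holds with $a=m$ and with $A$ depending only on $d$.

\textbf{Step 4. A single function.} By \eqref{eq:theta}, every $h\in\mathcal B$ satisfies $|\nabla\Theta_mh|\le2\pi\big\||\xi|\theta_m(\xi)\big\|\le m^C$. Take a net in the support of $\nu$ whose mesh is a sufficiently high power of $1/m$. It gives $h_1,\dots,h_J\in\mathcal B$ with $J\le m^C$ and
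\[
\max_i|\Theta_mh_i(y)|\ge\eps/2\qquad\text{on the support of }\nu .
\]
For $\zeta\in\T^J$ let $h_\zeta=J^{-1}\sum_i\zeta_ih_i\in\mathcal B$. By Jensen's formula, the mean of $\log|u\zeta_i+v|$ over $\zeta_i\in\T$ is at least $\log|u|$. Hence, for $y$ in the support of $\nu$, the mean of $\log|\Theta_mh_\zeta(y)|$ over $\T^J$ is at least $\log(\eps/2J)\ge-m$. The integrand is bounded above, so Fubini's theorem gives a point $\zeta$ with
\[
\int\log|\Theta_mh_\zeta|\,d\nu\ge-m .
\]

\textbf{Step 5. The second count.} By Lemma~\ref{lem:loc} with $a=m$, the space $X_{b+2}(f')$ contains a space $Y$ of $\Lambda m$-localized functions with $\dim Y\ge m^d$. Here $\Lambda$ depends only on $d$. By relative compactness, $g'=\mu(\Ro_U)g$ is also $\Lambda m$-localized when $m$ is large, whatever $U$ is.

Let $S'=\{V_{g'}f'\neq0\}=\Ro_U(S-z_0)$ and $r_0=b(b+2)+1$. If $z\notin S'_{r_0}$, then $\pi(z)g'$ is orthogonal to $X_{b+2}(f')$ by \eqref{eq:cov}. So $\|P_Y\pi(z)g'\|^2$ is bounded by the indicator function of $S'_{r_0}$, and Lemma~\ref{lem:trace} yields
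\[
|S_{r_0}\cap B(z_0,3b\Lambda m)|\ge m^d/2 .
\]
Letting $R\to\infty$, we find $D_d(S_{r_0})\ge c$. Lemma~\ref{lem:dens} finishes the proof.
\end{proof}

\begin{remark}\label{rem:centered}
The proof of \eqref{eq:first} also works with $g$ in place of $\varphi$. It then shows that $|S_1\cap B(0,R)|\ge c_f'(R/\log R)^d$ for all large $R$. Thus, for the short-time Fourier transform, Theorem~\ref{thm:slow} would be false without the set $\Sigma$.
\end{remark}

\section{Exceptional sets}\label{sec:exc}

We first turn Theorem~\ref{thm:core} into an inequality. In this section all sets are measurable subsets of $\R^{2d}$, and $E^c$ is the complement of $E$.

\begin{proposition}\label{prop:stable}
Let $g\in\ltd$ be non-zero and $D_d(E_2)<c_d$. There is a constant $M$ such that $\|f\|\le M\|V_gf\|_{L^2(E^c)}$ for all $f\in\ltd$.
\end{proposition}

\begin{proof}
Choose $\eta$ such that the Schwartz function $\pi(\eta)g$ is non-zero. By \eqref{eq:blur},
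\[
\|V_{\pi(\eta)g}f\|_{L^2((E_1)^c)}\le\|\eta\|_1\|V_gf\|_{L^2(E^c)}.
\]
So it suffices to prove the claim for $g\in\cS$ with $\|g\|=1$, under the assumption $D_d(E_1)<c_d$.

Suppose that it fails. Then there are unit vectors $f_n$ such that $F_n=|V_gf_n|^2$ has integral at most $1/n$ over $E^c$. Let $\beta(z)=c(1+|z|)^{-2d-1}$ with $\int\beta=1$. The function $\beta*(F_n+n1_{E^c}F_n)$ has integral at most $2$. It is therefore smaller than $3F_n$ at some point $z_n$. The functions $h_n=F_n(z_n)^{-1/2}\pi(-z_n)f_n$ satisfy
\begin{equation}\label{eq:hn}
|V_gh_n(0)|=1,\qquad\int|V_gh_n|^2\beta\le3,\qquad\int_{(E-z_n)^c}|V_gh_n|^2\beta\le\frac3n .
\end{equation}
For $\psi\in\cS$ we get $|\langle h_n,\psi\rangle|=|\langle V_gh_n,V_g\psi\rangle|\le\sqrt3\,\|\beta^{-1/2}V_g\psi\|$. The right side is a continuous seminorm on $\cS$. After passing to a subsequence, $h_n$ thus converges to some $h\in\cS'$ uniformly on compact subsets of $\cS$. In particular, $V_gh_n\to V_gh$ locally uniformly, and $h\neq0$.

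Let $S=\{V_gh\ne0\}$ and $z\in S$. Then $\dist(z,E-z_n)\to0$. Otherwise a fixed ball around $z$ would lie in $(E-z_n)^c$ for infinitely many $n$, and $V_gh$ would vanish on it by \eqref{eq:hn}. So every point of $S_2$ lies in $E_2-z_n$ for all large $n$, and Fatou's lemma gives $D_d(S_1)\le D_d(E_1)<c_d$. Now choose $\eta$ with $f=\pi(\eta)h\neq0$. Then $f\in\cS$, and $V_gf$ vanishes outside $S_1$ by \eqref{eq:blur}. This contradicts Theorem~\ref{thm:core}.
\end{proof}

\begin{theorem}\label{thm:stft}
Let $g\in\ltd$ be non-zero, let $D_d(E_3)<c_d$, and let $\Sigma$ be thin at infinity. There is a constant $M$ such that
\[
\|f\|\le M\,\|V_gf\|_{L^2((E\cup\Sigma)^c)}\qquad\text{for all }f\in\ltd .
\]
\end{theorem}

\begin{proof}
We first recall why $1_\Sigma V_g$ is a compact operator, cf.\ \cite{FG}. Put $[\Sigma]=\sup_z|\Sigma\cap B(z,1)|$. The kernel of $1_\Sigma V_gV_g^*1_\Sigma$ has modulus $1_\Sigma(z)|V_gg(z-z')|1_\Sigma(z')$. For $g\in\cS$, Schur's test gives $\|1_\Sigma V_g\|^2\le C_g[\Sigma]$. So the part of $\Sigma$ outside a large ball contributes an operator of small norm, while the part inside contributes a Hilbert--Schmidt operator. Compactness for general $g$ follows because $\|V_g-V_{g'}\|=\|g-g'\|$.

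Next suppose that $f\ne0$ and that $V_gf$ is supported on $E\cup\Sigma$. Thinness and the continuity of translations in $L^1$ imply that $[(\Sigma+t)\setminus\Sigma]\to0$ as $t\to0$. Choose distinct points $t_j=(0,\omega_j)$ with $|t_j|<1$ and $[(\Sigma+t_j)\setminus\Sigma]\le2^{-j}$. Then $\Sigma'=\Sigma\cup\bigcup_j(\Sigma+t_j)$ is thin at infinity. The functions $\pi(t_j)f$ are linearly independent, because a non-trivial exponential sum vanishes only on a null set. For $h$ in their span, $V_gh$ is supported on $E_1\cup\Sigma'$. Proposition~\ref{prop:stable}, applied to $E_1$, gives $\|h\|\le M\|1_{\Sigma'}V_gh\|$. But a compact operator is not bounded below on a space of infinite dimension. So no such $f$ exists.

Finally, suppose that the inequality fails along unit vectors $f_n$. We may assume that they converge weakly. By the previous paragraph the limit is $0$, and by compactness $\|1_\Sigma V_gf_n\|\to0$. Then $\|V_gf_n\|_{L^2(E^c)}\to0$, contrary to Proposition~\ref{prop:stable}.
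\end{proof}

\section{General symplectic matrices}\label{sec:gen}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We may assume that $E$ is closed, since $E$ and its closure have the same density. Take $\Omega,\mathcal U_1,\mathcal U_2$ from Proposition~\ref{prop:normal}. For fixed $(y,y')$ let $E',\Sigma'\subseteq\R^{2k}$ be the corresponding sections of $\Omega^{-1}E$ and $\Omega^{-1}\Sigma$. If $k=d$, they are these sets themselves. By Lemma~\ref{lem:dens},
\[
D_k(E'_3)\le C_\bA D_k(E)
\]
with a constant that depends only on $\bA$. Put $c_\bA=c_k/C_\bA$, where $c_k$ is the constant of Theorem~\ref{thm:core} in dimension $k$.

By Fubini's theorem, the following holds for almost all $(y,y')$. The functions $(\mathcal U_1f)_y$ and $(\mathcal U_2g)_{y'}$ belong to $L^2(\R^k)$, their short-time Fourier transform is supported on $E'\cup\Sigma'$, and $|\Sigma'|<\infty$. A set of finite measure is thin at infinity. So Theorem~\ref{thm:stft} in dimension $k$ shows that this short-time Fourier transform vanishes. Hence $\W_\bA(f,g)=0$ almost everywhere. Since $\mu(\bA)$ is unitary, $\|f\|\|g\|=0$.

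(ii) Let $f=\mathcal U_1^{-1}1_{Q_1}$ and $g=\mathcal U_2^{-1}1_{Q_1}$, and write $z=(x,\omega)\in\R^k\times\R^k$. By Proposition~\ref{prop:normal}, $\W_\bA(f,g)$ is supported on the image under $\Omega$ of a set on which $x$, $y$ and $y'$ are bounded. Only $\omega\in\R^k$ is unrestricted.
\end{proof}

\section{Supports of arbitrarily slow growth}\label{sec:slow}

To prove Theorem~\ref{thm:slow}, we start from $\gamma=V_\varphi\varphi$ and cancel its tail outside small sets by means of rapidly oscillating terms. This idea goes back to Menshov's correction theorem. The closest result that we know of is due to Nazarov and Olevskii \cite{NO}, who constructed a function with a support of finite measure and a spectrum of density zero. In our case the corrections must also preserve the form $V_gf$.

An \emph{atom} is a function $\Phi(z)=\lambda e^{2\pi i\zeta\cdot z}\gamma(z-z_0)$ with $\lambda\in\C\setminus\{0\}$. We call $z_0$ its \emph{center} and $|\lambda|^{1/8}$ its \emph{weight}. The weight of a countable family of atoms is the sum of their weights. Since $|\gamma|\le1$, the sum of a family of weight $\delta\le1$ converges absolutely and is bounded by $\delta$. By \eqref{eq:cov}, the atoms are exactly the non-zero multiples of the functions $\Phi_{a,b}=V_{\pi(b)\varphi}\pi(a)\varphi$, and $\Phi_{a,b}$ has center $a-b$ and weight $1$. Let $\mathbf e=(0,e_1)\in\R^d\times\R^d$, where $e_1$ is the first unit vector. Then \eqref{eq:cov} also gives
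\begin{equation}\label{eq:mod}
\Phi_{a+t\mathbf e,\,b+t\mathbf e}(x,\omega)=e^{2\pi itx_1}\Phi_{a,b}(x,\omega),\qquad t\in\R .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $r\ge1$. An atom with center $z_0$ and weight $\delta$ is the sum of a function that vanishes outside $B(z_0,r)$ and a family of atoms of weight at most $Cr^{-4d}\delta$.
\end{lemma}

\begin{proof}
It suffices to treat $\gamma$. Over a sufficiently fine lattice, the Schwartz function $\gamma$ generates a Gabor frame for $L^2(\R^{2d})$ with a dual window in $\cS$ \cite[Secs.~6.5 and 13.5]{Gr}. The frame coefficients of a function $\Psi\in\cS(\R^{2d})$ decay faster than any power. So $\Psi$ is the sum of a family of atoms of weight at most $\|\Psi\|_*^{1/8}$, where $\|\cdot\|_*$ is a continuous seminorm on $\cS$. Take $\Psi=(1-\eta(\cdot/r))\gamma$, where $\eta\in C_c^\infty(B(0,1))$ equals $1$ near the origin. Then $\|\Psi\|_*\le Cr^{-32d}$.
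\end{proof}

We refer to this decomposition as \emph{cutting} the atom at radius $r$. Let $\mathcal G$ be the space of finite linear combinations of time-frequency shifts of $\varphi$.

\begin{lemma}\label{lem:step}
Let $f,g\in\mathcal G$, and let $\Phi$ be an atom of weight $\delta\le1$. There is a number $v$ such that for every $R>0$ one can find $f',g'\in\mathcal G$ with $\|f'-f\|+\|g'-g\|\le C\delta$ and
\[
V_{g'}f'-V_gf+\Phi=F+\sum_i\Phi_i .
\]
Here $(\Phi_i)$ is a family of atoms of weight at most $\delta/2$, and $F$ vanishes outside a set $E\cup\Sigma$ with
\[
|\Sigma|\le C\delta,\qquad |E_1|\le v,\qquad E_1\cap B(0,R)=\emptyset .
\]
\end{lemma}

\begin{proof}
Write $\Phi=\lambda\Phi_{a,b}$ with $|\lambda|=\delta^8$, and put $\eps=\delta^2$. Fix once and for all $\psi\in C_c^\infty(-1,1)$ with integral $1$, and let
\[
\psi_\eps(t)=\sum_{j\in\Z}\eps^{-1}\psi\big((t-j)/\eps\big)=\sum_{l\in\Z}u_le^{2\pi ilt},\qquad u_l=\hat\psi(\eps l).
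\]
Then $u_0=1$, and both $\sum|u_l|^{1/2}$ and $\sum|u_l|^{1/8}$ are at most $C/\eps$. Choose $\alpha_l,\beta_l\in\C$ with $|\alpha_l|=|\beta_l|$ and $\alpha_l\bar\beta_l=\lambda u_l$. For parameters $L,N\geq1$ define
\[
f'=f+\sum_{0<|l|\le L}\alpha_l\,\pi(a+lN\mathbf e)\varphi,\qquad
g'=g+\sum_{0<|l|\le L}\beta_l\,\pi(b+lN\mathbf e)\varphi .
\]
Each of the two sums has norm at most $C\delta^4/\eps\le C\delta$.

Expand $V_{g'}f'-V_gf$. By \eqref{eq:mod}, the terms that have the same index $l$ in both sums, together with $\Phi$, add up to
\[
\psi_\eps(Nx_1)\,\Phi-\sum_{|l|>L}u_le^{2\pi ilNx_1}\,\Phi .
\]
Fix $L$ so large that the last sum has weight at most $\delta/6$. In the first term we cut $\Phi$ at a radius $r$. After multiplication by $\psi_\eps(Nx_1)$, the resulting atoms become a family of weight at most $C\eps^{-1}r^{-4d}\delta$. This is at most $\delta/6$ if $r^{4d}$ is a suitable constant multiple of $1/\eps$. The rest of the first term vanishes outside
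\[
\Sigma=\{(x,\omega)\in B(a-b,r):\dist(Nx_1,\Z)<\eps\},
\]
and $|\Sigma|\le C\eps r^{2d}\le C\eps^{1/2}=C\delta$.

The other terms of the expansion are finitely many atoms. Their number and their weights do not depend on $N$, and their centers tend to infinity with $N$. Cut them at a common radius, independent of $N$, for which the resulting atoms have total weight at most $\delta/6$. Let $E$ be the union of the corresponding balls. Then $|E_1|$ is bounded independently of $N$, and $E_1$ misses $B(0,R)$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
We begin with the short-time Fourier transform. Let $f_0=g_0=\varphi$, and let $\delta>0$ be small. By Lemma~\ref{lem:cut}, $V_{g_0}f_0$ is the sum of a function $F_0$ that vanishes outside a ball $E^{(0)}$ and a family $\mathcal L_0$ of atoms of weight at most $\delta$. Put $v_0=|E^{(0)}_1|$. We construct $f_n,g_n\in\mathcal G$ and families $\mathcal L_n$ with
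\begin{equation}\label{eq:inv}
V_{g_n}f_n=F_0+\dots+F_n+\sum_{\Phi\in\mathcal L_n}\Phi .
\end{equation}
In step $n$ we apply Lemma~\ref{lem:step} to $f_{n-1},g_{n-1}$ and one atom $\Phi\in\mathcal L_{n-1}$. It gives a number $v_n$. We choose $R_n$ with
\[
\kappa(R_n)\ge1+v_0+\dots+v_n
\]
and obtain $f_n,g_n,F_n$, sets $E^{(n)},\Sigma^{(n)}$, and atoms $\Phi_i$. Replacing $\Phi$ by the $\Phi_i$ gives $\mathcal L_n$, and \eqref{eq:inv} is preserved.

The order of the steps is as follows. Label the atoms of $\mathcal L_0$ by positive integers, and label the atoms that replace the atom $(i_1,\dots,i_j)$ by $(i_1,\dots,i_j,i)$, $i\ge1$. Treat the labels in the order of increasing sum of their entries. In this way every atom that appears is eventually replaced. If no atom is left, we stop.

The atoms with labels of length $j$ have total weight at most $2^{1-j}\delta$. So all atoms together have weight at most $2\delta$, and the weight of $\mathcal L_n$ tends to $0$. The sequences $f_n$ and $g_n$ converge in $L^2$ to functions $f$ and $g$ within distance $C\delta$ of $\varphi$. The set $\Sigma=\bigcup\Sigma^{(n)}$ has measure at most $C\delta$. For small $\delta$ we thus have $f,g\ne0$ and $|\Sigma|\le1$. Let $E=\bigcup E^{(n)}$. By \eqref{eq:inv}, $V_gf=\lim V_{g_n}f_n$ vanishes outside $E\cup\Sigma$. If $\kappa(R)\ge1+v_0$, then
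\[
|(E_1\cup\Sigma)\cap B(0,R)|\le1+v_0+\sum_{n:\,R_n<R}v_n\le\kappa(R).
\]

Now let $\bA$ be arbitrary and $k=k(\bA)$. For $k=0$ we use Theorem~\ref{thm:main}(ii). For $k\ge1$ we carry out the construction in dimension $k$, with $\kappa(\sqrt R)^{1/2}$ in place of $\kappa(R)$. We take the tensor products of the two functions with $1_{[0,1]^{d-k}}$ and apply $\mathcal U_1^{-1}$ and $\mathcal U_2^{-1}$, respectively. By Proposition~\ref{prop:normal}, the conclusion holds with the bound $C_\bA\,\kappa(\sqrt{C_\bA R})^{1/2}$, which is at most $\kappa(R)$ for large $R$.
\end{proof}

\section{Examples}\label{sec:ex}

The matrices $U^tU$ of the classical representations were computed in \cite[Sec.~7]{GS1}. For the short-time Fourier transform and the ambiguity function, the upper right block is $-I$. For the $\tau$-Wigner distribution it is a positive multiple of $\tau(1-\tau)I$. Thus $k=d$ in all these cases, except for the Rihaczek distributions $\tau\in\{0,1\}$, where $k=0$. The intermediate values occur for the Fourier transform of $e^{2\pi ix\cdot\Gamma y}f(x)\overline{g(y)}$ with $\Gamma\in\R^{d\times d}$, where $k=\rank\Gamma$.

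Let $k(\bA)=k\ge1$ and $r>0$. The following sets have infinite measure and are not thin at infinity. Each has $D_k(E)=0$. So none of them supports a non-zero $\W_\bA(f,g)$, even after a set of finite measure is added.
\begin{enumerate}
\item[(i)] The union of the balls $B(\pm\lambda_n,r)$, for any sequence in $\R^{2d}$ with $|\lambda_{n+1}|-|\lambda_n|\to\infty$, however slowly.
\item[(ii)] For $k\ge2$, the $r$-neighborhood of a finite union of Lipschitz graphs over subspaces of dimension $k-1$.
\end{enumerate}
For $k=1$, bounded gaps in (i) would not suffice. Indeed, equally spaced balls of a large radius cover the tube in Theorem~\ref{thm:main}(ii). The same tube shows that $k-1$ cannot be replaced by $k$ in (ii).

\end{document}
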